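\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MSVV}{\textsf{MSVV}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}

\title{Nearly Tight Bounds for the MSVV Algorithm in Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The algorithm of Mehta, Saberi, Vazirani and Vazirani (\MSVV) is the standard algorithm for AdWords with small bids, and its worst-case competitive ratio is $1-1/e$. In 2012, Mirrokni, Oveis Gharan and Zadimoghaddam showed that its ratio lies between $0.76$ and $0.81$ when the queries arrive in random order. We show that this ratio lies between $0.8007$ and $0.807$. This determines it to within one percent. The exact constant remains open.

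The lower bound comes from the fluid limit of the algorithm, which is a gradient flow. Along this flow, the value of a typical query falls at a rate equal to the kinetic energy of the advertisers' spending. We prove a version of this law for the discrete process, with no assumption on the number of advertisers or of query types. It reduces the analysis to a variational problem for a single monotone function, which we bound by an explicit certificate. The same guarantee holds when a request may charge several budgets at random, as in online assortment. The upper bound uses three advertisers and five query types.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the AdWords problem, each advertiser $i$ has a budget $B_i$, and queries arrive one at a time. Query $j$ reveals a bid $b_{ij}\ge0$ for every advertiser and must immediately be assigned to at most one of them. The chosen advertiser pays its bid, or its remaining budget if that is smaller. We compare the total payment $\ALG$ with the largest total payment $\OPT$ of an offline assignment. An instance is \emph{$\eps$-small} if $b_{ij}\le\eps B_i$ for all $i,j$.

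Assigning every query to the highest bidder can exhaust budgets that are needed later. Mehta, Saberi, Vazirani and Vazirani~\cite{MSVV07} avoid this by discounting the bids of advertisers who have already spent a lot.

\begin{definition}[\MSVV]
Let $f_i$ be the fraction of $B_i$ spent so far. Assign query $j$ to an advertiser maximizing $b_{ij}(1-e^{f_i-1})$, and leave it unassigned if this maximum is zero.
\end{definition}

As $\eps\to0$, this algorithm is $(1-1/e)$-competitive, and no online algorithm does better against an adversarial order. The instances attaining $1-1/e$ depend on a carefully chosen order, so it is natural to ask how well the same algorithm does when the order is uniformly random. We write
\[
\rho=\lim_{\eps\to0}\ \inf_{\eps\text{-small instances}}\frac{\E\,\ALG}{\OPT}
\]
for the \emph{random-order ratio} of \MSVV.

\subsection{Background and Related Work}

The ratio $1-1/e$ goes back to online bipartite matching~\cite{KVV90} and $b$-matching~\cite{KP00}. Buchbinder, Jain and Naor~\cite{BJN07} gave a primal--dual treatment of AdWords; see~\cite{Meh13,HTW24} for surveys. The assumption of small bids matters. For general bids, the ratio $1/2$ was first beaten by Huang, Zhang and Zhang~\cite{HZZ20}, and Panigrahi and Zhang~\cite{PZ26} recently showed that $1-1/e$ is not attainable.

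The closest work to ours is that of Mirrokni, Oveis Gharan and Zadimoghaddam~\cite{MOZ12}, who call the algorithm Weighted-Balance and prove $0.76\le\rho\le0.81$. They follow the total discounted spending of the advertisers. They bound its growth rate from below in terms of the optimum, observe that this rate does not increase in expectation, and solve the resulting factor-revealing program numerically. We use the same potential and the same comparison with the optimum. We know of no later improvement of either bound. Golrezaei, Nazerzadeh and Rusmevichientong~\cite{GNR14} studied the same discount for online assortment, under the name inventory balancing, for both adversarial and i.i.d.\ customers.

\paragraph{Other algorithms for random arrivals:}
With small bids, the greedy algorithm has ratio $1-1/e$ in random order~\cite{GM08}. Algorithms that know the number of queries and learn dual prices approach ratio $1$~\cite{DH09}, but they lose the worst-case guarantee. Indeed, an algorithm that is $(1-1/e)$-competitive in the worst case cannot exceed $0.976$ in random order~\cite{MOZ12}. Guarantees across several input models are studied in~\cite{EKM15,BLM23}. Our subject is \MSVV{} itself, which uses neither forecasts nor the length of the input.

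\paragraph{Differential equations and certificates:}
Approximating a random process by a differential equation is a classical technique~\cite{Kur70,Wor99}. The usual theorems follow a bounded number of quantities with a Lipschitz drift, and neither condition holds for general AdWords instances. We therefore use the fluid limit only to find the right inequality, and prove that inequality directly. The energy identity behind it is standard for gradient flows~\cite{AGS08}. Combining convexity inequalities with weights to certify an algorithm is the idea of performance estimation~\cite{DT14}. The calibration and Riccati arguments in Section~\ref{sec:lower} are standard in the calculus of variations~\cite{GF63}.

\subsection{Our Results}

We improve both bounds of~\cite{MOZ12}, as shown in Table~\ref{tab:results}.

\begin{table}[ht]
\centering
\caption{The random-order ratio $\rho$ of \MSVV.}
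\label{tab:results}
\smallskip
\begin{tabular}{lcc}
\toprule
& Previous bound~\cite{MOZ12} & Our bound\\
\midrule
Lower bound & $0.76$ & $0.8007$ (Theorem~\ref{thm:lower})\\
Upper bound & $0.81$ & $0.807$ (Theorem~\ref{thm:upper})\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}[Lower bound]
\label{thm:lower}
There is an absolute constant $\eps_0>0$ such that, on every $\eps_0$-small AdWords instance in uniformly random order, \MSVV{} satisfies $\E\,\ALG\ge0.8007\,\OPT$.
\end{theorem}

The same holds for queries drawn i.i.d.\ from an unknown distribution, with $\E\,\OPT$ in place of $\OPT$, since the order is uniform once the multiset of queries is fixed.

The proof does not need a query to charge a single budget, or to charge a known amount. Section~\ref{sec:options} defines a more general model, which includes inventory balancing, together with a linear programming benchmark $\LP$.

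\begin{theorem}[Requests with general options]
\label{thm:general}
There is an absolute constant $\eps_0>0$ such that, on every $\eps_0$-small instance of the model of Section~\ref{sec:options} in uniformly random order, \MSVV{} satisfies $\E\,\ALG\ge0.8007\,\LP$.
\end{theorem}

A simple instance with two advertisers gives $\rho\le0.8077\ldots$ (Section~\ref{sec:example}). It is a natural candidate for the worst case, but it is not the worst case.

\begin{theorem}[Upper bound]
\label{thm:upper}
For every $\eps>0$ there is an $\eps$-small AdWords instance, with three advertisers and five query types, on which \MSVV{} in random order satisfies $\E\,\ALG<0.807\,\OPT$.
\end{theorem}

The numerical steps of the proofs are evaluations of elementary functions at finitely many points, and all of them are displayed.

\paragraph{Organization:}
Section~\ref{sec:prelims} defines the general model and puts it in continuous time. Section~\ref{sec:method} explains the method and reduces the lower bound to a variational inequality. Section~\ref{sec:lower} proves this inequality, and with it Theorems~\ref{thm:lower} and~\ref{thm:general}. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}, and Section~\ref{sec:conclusion} lists the questions that remain.

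\section{Preliminaries and Notation}
\label{sec:prelims}

Throughout, $c=e-1$, and
\[
P(z)=\max\{e-e^z,0\},\qquad \Psi(z)=\int_0^zP(r)\,dr\qquad(z\ge0).
\]
We call $P(f_i)$ the \emph{price} of advertiser $i$. It is $e$ times the discount used by \MSVV. The function $P$ is nonincreasing and $e$-Lipschitz, with $P(0)=c$. For $0\le z\le1$ we have $\Psi(z)=ez-e^z+1$. By convexity of the exponential,
\begin{equation}
\label{eq:price-drop}
0\le c-P(z)\le c\min\{z,1\}.
\end{equation}

\subsection{Requests with General Options}
\label{sec:options}

An $\eps$-small instance has finitely many advertisers with budgets $B_i>0$, and finitely many requests. Each request has a finite set of \emph{options}. An option is the distribution of a random vector $X$ with $0\le X_i\le\eps B_i$, and the zero vector is always an option.

The algorithm starts with $f_i=0$ for all $i$. When a request arrives, it chooses an option maximizing $\sum_iP(f_i)\,\E X_i$. Ties may be broken by any rule that depends on the past and on the current request. The vector $X$ is then drawn afresh, and $X_i/B_i$ is added to $f_i$ for every $i$ with $f_i<1$. Thus $f_i\le1+\eps$ always. The revenue is $\ALG=\sum_iB_i\min\{f_i,1\}$, evaluated at the end.

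AdWords is the case in which the options of query $j$ are the deterministic vectors with a single entry $b_{ij}$. In online assortment, the advertisers are products, $B_i$ is the value of the stock of product $i$, an option is an assortment, and $X$ records the customer's purchase.

Let $K_j$ be the set of nonnegative vectors that are dominated by a convex combination of the mean vectors of the options of request $j$. Our benchmark is
\[
\LP=\max\Big\{\sum_{i,j}y_{ij}\ :\ y_j=(y_{ij})_i\in K_j\text{ for all }j,\quad\sum_jy_{ij}\le B_i\text{ for all }i\Big\}.
\]
For AdWords, the payments of any offline assignment form a feasible solution. Hence $\LP\ge\OPT$, and Theorem~\ref{thm:general} implies Theorem~\ref{thm:lower}.

Fix an optimal solution $y$ and put $o_i=\sum_jy_{ij}$. Then $o_i\le B_i$, $y_{ij}\le\eps B_i$ and $\sum_io_i=\LP$. For a price vector $p\ge0$, let $h_j(p)$ be the maximum of $\langle\E X,p\rangle$ over the options of $j$. By the definition of $K_j$,
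\begin{equation}
\label{eq:h-dominates}
h_j(p)\ge\langle y_j,p\rangle.
\end{equation}

\subsection{The Continuous Time Formulation}

We generate the random order by giving each request $j$ an independent uniform arrival time $T_j\in(0,1)$. Let $f_i(t)$ be the value of $f_i$ after all arrivals up to time $t$, and let $p(t)=(P(f_i(t)))_i$. For $0\le t<1$, define
\begin{equation}
\label{eq:u}
u(t)=\sum_j\E\big[h_j(p(t))\mid T_j>t\big]=\frac1{1-t}\,\E\sum_{j:\,T_j>t}h_j(p(t)).
\end{equation}
This bounded function is the expected rate of discounted spending, as we verify below.

An \emph{$\eps$-path} is a nondecreasing, right-continuous step function $f$ on $[0,1]$ with $f(0)=0$, whose jumps have size at most $\eps$ and occur only at times $s$ with $f(s-)<1$. Every $f_i$ is an $\eps$-path. An integral against $df$ is a finite sum over the jumps of $f$.

\section{The Method and a Two-Advertiser Example}
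\label{sec:method}

\subsection{Overview}
\label{sec:example}

This subsection is motivation only, and no proof depends on it.

\paragraph{Step 1: The fluid limit.}
Suppose that there are few query types and many queries of each type. In random order, all types then arrive at constant rates. With $h=\sum_jh_j$, and away from ties, the spending follows the gradient flow $B_if_i'=\partial h/\partial p_i$. The rate of discounted spending is $u=h(p)=\sum_iB_iP(f_i)f_i'$. By~\eqref{eq:h-dominates} and the chain rule,
\begin{equation}
\label{eq:fluid}
u\ge\sum_io_iP(f_i),\qquad u'=-\sum_iB_ie^{f_i}(f_i')^2.
\end{equation}
The analysis in~\cite{MOZ12} uses the first relation and the sign of $u'$. The value of $u'$ says more: a budget can be spent quickly only if $u$ falls quickly at the same moment.

\paragraph{Step 2: One advertiser at a time.}
We multiply the two relations in~\eqref{eq:fluid} by weights $\alpha(t)$ and $\gamma(t)$ and integrate. This eliminates $u$ and leaves a sum over advertisers, in which each term depends on a single function $f_i$.

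\paragraph{Step 3: A variational bound.}
We bound that term from below for every monotone function. The weights are suggested by the following example.

\paragraph{The example:}
There are $n$ identical queries. The main advertiser bids $1$ and has budget $n$. A \emph{decoy} has a practically unlimited budget and bids $P(z)/c$, where $0<z<1$. The algorithm serves the main advertiser until its spent fraction is $z$, and the decoy afterwards. So the main advertiser follows $f(t)=\min\{t,z\}$, and the ratio is
\[
z+(1-z)P(z)/c.
\]
This is minimized when $ze^z=1$, where $z=0.5671\ldots$ and the ratio is $0.8077\ldots$. Our weights are chosen so that this path is close to optimal in the variational problem.

\subsection{Three Relations for the Discrete Process}

Part (c) of the next lemma replaces the derivative in~\eqref{eq:fluid}. It evaluates the later decisions of the algorithm at earlier prices. It requires no concentration of the paths $f_i$.

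\begin{lemma}
\label{lem:relations}
On every $\eps$-small instance the following hold.
\begin{enumerate}
\item[(a)] For every bounded measurable $\varphi$,
\[
\E\sum_iB_i\int_0^1\varphi(s)P(f_i(s-))\,df_i(s)=\int_0^1\varphi(s)u(s)\,ds.
\]
\item[(b)] For $0\le t<1$,
\[
u(t)\ge\sum_io_i\,\E P(f_i(t))-\frac c2\sqrt{\frac{\eps t}{1-t}}\,(\LP+\E\,\ALG).
\]
\item[(c)] For $0\le t<t+\Delta\le1$,
\[
\Delta\,u(t)-\int_t^{t+\Delta}u(s)\,ds\ \ge\ \E\sum_iB_i\int_{(t,t+\Delta]}\big(P(f_i(t))-P(f_i(s-))\big)\,df_i(s).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given the past and $T_j=s$, the expected discounted spending of request $j$ is $h_j(p(s-))$. Charges to exhausted advertisers are discarded, but they have price zero. The law of $p(s-)$ given $T_j=s$ equals the law of $p(s)$ given $T_j>s$, because in both cases only the other requests have been processed. Integrate over $s$ and sum over $j$.

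(b) Let $O_i=(1-t)^{-1}\sum_{j:T_j>t}y_{ij}$. By~\eqref{eq:h-dominates} and~\eqref{eq:u}, $u(t)\ge\sum_i\E[O_iP(f_i(t))]$. The arrival times are independent, so
\[
\E O_i=o_i,\qquad\operatorname{Var}O_i=\frac t{1-t}\sum_jy_{ij}^2\le\frac{\eps t}{1-t}B_io_i.
\]
Let $r_i=B_i\,\E\min\{f_i(1),1\}$ be the expected revenue from $i$. By~\eqref{eq:price-drop}, $\E(c-P(f_i(t)))^2\le c^2r_i/B_i$. The Cauchy--Schwarz inequality gives
\[
\big|\E[O_iP(f_i(t))]-o_i\,\E P(f_i(t))\big|=\big|\E\big[(O_i-o_i)(c-P(f_i(t)))\big]\big|\le c\sqrt{\frac{\eps t}{1-t}}\sqrt{o_ir_i}.
\]
Now use $\sqrt{o_ir_i}\le(o_i+r_i)/2$ and sum over $i$.

(c) Condition on the history up to time $t$. A request $j$ that has not yet arrived does so in $(t,t+\Delta]$ with probability $\Delta/(1-t)$. Whichever option is then chosen, its mean vector has value at most $h_j(p(t))$ at the prices $p(t)$. Hence
\[
\E\sum_iB_i\int_{(t,t+\Delta]}P(f_i(t))\,df_i(s)\le\Delta\,u(t).
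\]
Subtract (a), with $\varphi$ the indicator of $(t,t+\Delta]$.
\end{proof}

\subsection{The Reduction Lemma}

Fix $0<\tau<1$. We call a pair $(m,\gamma)$ of functions on $[0,1]$ \emph{admissible} if:
\begin{itemize}
\item $m$ is nondecreasing and right-continuous, $m(0)=0$, and $m=1$ on $[\tau,1]$;
\item $\gamma$ is Lipschitz, positive on $(0,\tau)$ and zero elsewhere;
\item $\alpha:=m-\gamma'$ is nonnegative almost everywhere.
\end{itemize}
Then $\alpha$ is bounded and $dm$ is a probability measure on $[0,\tau]$. A \emph{path} is a nondecreasing function $f\colon[0,1]\to[0,1]$ that is locally absolutely continuous on $(0,\tau)$. Its \emph{cost} is
\begin{equation}
\label{eq:J}
J[f]=cf(1)-\Psi(f(1))+\int\Psi(f)\,dm+\int_0^1\alpha P(f)\,dt+\int_0^\tau\gamma\,e^f(f')^2\,dt.
\end{equation}

\begin{lemma}[Reduction lemma]
\label{lem:reduction}
Let $(m,\gamma)$ be admissible, and suppose that $J[f]\ge\Lambda$ for every path $f$. Then for every $\Lambda'<\Lambda$ there is $\eps_0>0$ such that $c\,\E\,\ALG\ge\Lambda'\,\LP$ on every $\eps_0$-small instance.
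\end{lemma}

\begin{proof}
Put $\Delta=\sqrt\eps$, with $\eps$ so small that $\Delta<1-\tau$. Implied constants depend only on $(m,\gamma)$.

\paragraph{Smoothing the weights:}
Let $k(r)=2(\Delta-r)/\Delta^2$, a probability density on $[0,\Delta]$. For a function $\varphi$, extended by zero to negative times, write $\bar\varphi(t)=\int_0^\Delta k(r)\varphi(t-r)\,dr$. Then $0\le\bar m\le1$, $\bar\alpha\ge0$, and
\[
\bar m(t)-\bar\alpha(t)=\overline{\gamma'}(t)=\frac2{\Delta^2}\Big(\Delta\,\gamma(t)-\int_{t-\Delta}^t\gamma(s)\,ds\Big).
\]
Since $\tau+\Delta<1$, Fubini's theorem gives
\begin{equation}
\label{eq:fubini}
\int_0^1\bar m\,u\,dt=\int_0^1\bar\alpha\,u\,dt+\frac2{\Delta^2}\int_0^\tau\gamma(t)\Big(\Delta\,u(t)-\int_t^{t+\Delta}u(s)\,ds\Big)dt.
\end{equation}

\paragraph{Separating the advertisers:}
For an $\eps$-path $f$, define the three nonnegative quantities
\begin{align*}
I_1[f]&=\int_0^1\big(c-\bar m(s)P(f(s-))\big)\,df(s),\qquad I_2[f]=\int_0^1\bar\alpha\,P(f)\,dt,\\
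I_3[f]&=\frac2{\Delta^2}\int_0^\tau\gamma(t)\int_{(t,t+\Delta]}\big(P(f(t))-P(f(s-))\big)\,df(s)\,dt.
\end{align*}
Let $\Lambda_\eps$ be the infimum of $I_1+I_2+I_3$ over all $\eps$-paths. By Lemma~\ref{lem:relations}(a),
\[
c\,\E\sum_iB_if_i(1)=\E\sum_iB_iI_1[f_i]+\int_0^1\bar m\,u\,dt.
\]
The left side is at most $c(1+\eps)\,\E\,\ALG$. On the right, apply~\eqref{eq:fubini} and then parts (b) and (c) of Lemma~\ref{lem:relations}. As $\sqrt{t/(1-t)}$ is integrable, we get
\begin{align}
c(1+\eps)\,\E\,\ALG&\ge\E\sum_i\big(B_iI_1[f_i]+o_iI_2[f_i]+B_iI_3[f_i]\big)-O(\sqrt\eps)(\LP+\E\,\ALG)\notag\\
&\ge\Lambda_\eps\,\LP-O(\sqrt\eps)(\LP+\E\,\ALG),\label{eq:master}
\end{align}
where the second line uses $B_i\ge o_i$ and $I_1,I_3\ge0$. It remains to show that $\liminf_{\eps\to0}\Lambda_\eps\ge\Lambda$.

\paragraph{Two estimates for an $\eps$-path:}
At a jump of size $d$, the product $P(f(s-))\,d$ exceeds the jump of $\Psi(f)$ by at most $ed^2/2$. The function $\bar m$ is continuous with $\bar m(1)=1$. Integration by parts therefore gives
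\[
I_1[f]\ge cf(1)-\Psi(f(1))+\int\Psi(f)\,d\bar m-O(\eps).
\]
The measure $d\bar m$ is the law of a sample from $dm$ plus an independent sample from $k$. Since $\Psi(f)$ is nondecreasing, it follows that
\begin{equation}
\label{eq:I1}
I_1[f]\ge cf(1)-\Psi(f(1))+\int\Psi(f)\,dm-O(\eps).
\end{equation}

Next let $v(t)=(f(t+\Delta)-f(t))/\Delta$. If $f$ jumps at $s>t$, then $f(s-)<1$, so
\[
P(f(t))-P(f(s-))=e^{f(s-)}-e^{f(t)}\ge e^{f(t)}\big(f(s-)-f(t)\big).
\]
If the jumps in $(t,t+\Delta]$ have sizes $d_1,d_2,\dots$, then
\[
\int_{(t,t+\Delta]}\big(f(s-)-f(t)\big)\,df(s)=\frac12\Big(\big(\textstyle\sum_ld_l\big)^2-\sum_ld_l^2\Big)\ge\frac12\big(\Delta^2v(t)^2-\eps\Delta\,v(t)\big).
\]
Since $\int_0^\tau v\,dt\le f(1)\le2$ and $\eps/\Delta=\sqrt\eps$, we obtain
\begin{equation}
\label{eq:I3}
I_3[f]\ge\int_0^\tau\gamma\,e^fv^2\,dt-O(\sqrt\eps).
\end{equation}

\paragraph{Passing to the limit:}
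Suppose that $\eps_n\to0$ and that there are $\eps_n$-paths $f^{(n)}$ on which $I_1+I_2+I_3$ converges to a number $\ell<\Lambda$. By Helly's selection theorem, we may assume that $f^{(n)}$ converges at every point to a nondecreasing function $f\colon[0,1]\to[0,1]$. By dominated convergence, the right side of~\eqref{eq:I1} converges to the first three terms of~\eqref{eq:J}. Likewise $I_2[f^{(n)}]$ converges to the fourth term, because $\bar\alpha\to\alpha$ boundedly almost everywhere.

Let $S\subset(0,\tau)$ be a compact interval. On $S$ the weight $\gamma$ is bounded away from zero, so by~\eqref{eq:I3} the difference quotients $v^{(n)}$ are bounded in $L^2(S)$. They converge to $f'$ in the sense of distributions. Hence $f'\in L^2(S)$ and $v^{(n)}\to f'$ weakly in $L^2(S)$. A monotone function that agrees almost everywhere with a continuous function on an open interval agrees with it everywhere there. So $f$ is a path.

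Finally, $e^{f^{(n)}/2}v^{(n)}\to e^{f/2}f'$ weakly in $L^2(S)$. Weak lower semicontinuity of the norm gives
\[
\liminf_nI_3[f^{(n)}]\ge\int_S\gamma\,e^f(f')^2\,dt.
\]
Letting $S$ increase to $(0,\tau)$ yields $\ell\ge J[f]\ge\Lambda$, a contradiction. Thus $\liminf_{\eps\to0}\Lambda_\eps\ge\Lambda$, and~\eqref{eq:master} proves the lemma.
\end{proof}

\section{The Lower Bound}
\label{sec:lower}

We now choose the weights and prove that every path costs at least $1.376$. We cut the path at a fixed time $t_0$ and bound each part in terms of the single number
\[
w=e^{f(t_0)/2}\in[1,\sqrt e]\subset[1,1.65].
\]

\subsection{The Weights}

Let $t_0=7/20$ and $\tau=t_0+\ln(5/4)=0.573143\ldots$, and write $\mu(t)=(t/t_0)^{1/6}$. Define
\[
\begin{array}{c|ccc}
&0\le t<t_0&t_0\le t<\tau&\tau\le t\le1\\\hline
m(t)&\frac56\,\mu(t)&1&1\\[3pt]
\gamma(t)&\frac57\,t\,\mu(t)&e^{\tau-t}-1&0\\[3pt]
\alpha(t)&0&1+e^{\tau-t}&1
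\end{array}
\]
Both formulas for $\gamma$ give $1/4$ at $t_0$, and $\alpha=m-\gamma'$ on each interval. So $(m,\gamma)$ is admissible. The measure $dm$ has a density on $(0,t_0)$ and an atom of mass $1/6$ at $t_0$.

Since $cz-\Psi(z)=e^z-1-z$ on $[0,1]$, we can write $J=J_{\mathrm{early}}+J_{\mathrm{late}}$, where
\begin{align*}
J_{\mathrm{early}}&=\int_0^{t_0}\big(m'\,\Psi(f)+\gamma\,e^f(f')^2\big)\,dt+\tfrac16\Psi(f(t_0)),\\
J_{\mathrm{late}}&=e^{f(1)}-1-f(1)+\int_{t_0}^1\alpha\,(e-e^f)\,dt+\int_{t_0}^\tau\gamma\,e^f(f')^2\,dt.
\end{align*}

\subsection{The Early Phase}

Define a function $G$ on $[1,1.65]$ by $G(1)=0$ and by letting $G'$ interpolate linearly between the values in Table~\ref{tab:G}. The values $G(w_l)$ in the table are exact, by the trapezoid rule. The function $G$ is continuously differentiable and concave. It is nonnegative because it is nonnegative at both endpoints.

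\begin{table}[ht]
\centering
\caption{The function $G$. The last column is a lower bound on the function $\sigma$ in~\eqref{eq:sigma}.}
\label{tab:G}
\smallskip
\begin{tabular}{rrrrr}
\toprule
$l$ & $w_l$ & $G'(w_l)$ & $G(w_l)$ & $\sigma(w_l)\ge$\\
\midrule
0 & 1.00 & $2.865$ & 0.000000 & 0.0005\\
1 & 1.01 & $2.576$ & 0.027205 & 0.0006\\
2 & 1.03 & $2.303$ & 0.075995 & 0.0008\\
3 & 1.07 & $1.900$ & 0.160055 & 0.0006\\
4 & 1.13 & $1.424$ & 0.259775 & 0.0007\\
5 & 1.20 & $0.968$ & 0.343495 & 0.0007\\
6 & 1.28 & $0.531$ & 0.403455 & 0.0007\\
7 & 1.36 & $0.160$ & 0.431095 & 0.0008\\
8 & 1.45 & $-0.195$ & 0.429520 & 0.0008\\
9 & 1.55 & $-0.525$ & 0.393520 & 0.0006\\
10 & 1.65 & $-0.793$ & 0.327620 & 0.0006\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}
\label{lem:early}
Every path satisfies $J_{\mathrm{early}}\ge2e\ln w-w^2+1-G(w)$.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}
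\label{eq:sigma}
\sigma(z):=\frac12G'(z)+\sqrt{\frac{10}{21}G(z)}-\frac56\Big(\frac ez-z\Big)\ge0\qquad(1\le z\le1.65).
\end{equation}
On each interval $[w_{l-1},w_l]$, the function $G'$ is linear, and both $\sqrt G$ and $z-e/z$ are concave. So $\sigma$ is concave there. It is positive at the endpoints by Table~\ref{tab:G}, which proves the claim.

Put $W(t)=e^{f(t)/2}$. Almost everywhere on $(0,t_0)$ we have $W'\ge0$ and
\[
\mu'=\frac\mu{6t},\qquad\frac d{dt}\Psi(f)=2\Big(\frac eW-W\Big)W',\qquad\gamma\,e^f(f')^2=\frac{20}7\,t\mu\,(W')^2.
\]
Using~\eqref{eq:sigma} and then the inequality of arithmetic and geometric means,
\begin{align*}
\frac d{dt}\big[m\,\Psi(f)-\mu\,G(W)\big]
&=m'\Psi(f)+2\mu W'\Big[\frac56\Big(\frac eW-W\Big)-\frac12G'(W)\Big]-\frac{\mu\,G(W)}{6t}\\
&\le m'\Psi(f)+2\mu W'\sqrt{\frac{10}{21}G(W)}-\frac{\mu\,G(W)}{6t}\\
&\le m'\Psi(f)+\frac{20}7\,t\mu\,(W')^2.
\end{align*}
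The bracket on the left tends to $0$ as $t\downarrow0$, and to $\frac56\Psi(f(t_0))-G(w)$ as $t\uparrow t_0$. Integrating and adding $\frac16\Psi(f(t_0))$ gives $J_{\mathrm{early}}\ge\Psi(f(t_0))-G(w)$. Finally, $\Psi(f(t_0))=2e\ln w-w^2+1$.
\end{proof}

\subsection{The Late Phase}

For $0\le g\le1/10$, define
\[
\beta(g)=\tau-g-\ln(1+g)>0,\qquad\delta(g)=\frac5{2+2/g+\ln(1/(4g))},
\]
with $\delta(0)=0$.

\begin{lemma}
\label{lem:late}
For every path and every $0\le g\le1/10$,
\[
J_{\mathrm{late}}\ge\frac{9e}{10}+\ln\beta(g)-\Big(\frac12-\delta(g)\Big)w^2.
\]
\end{lemma}

\begin{proof}
Let $s=\tau-\ln(1+g)\in(t_0,\tau]$, so that $\gamma(s)=g$. Write $x(t)=e^{f(t)}$. On $[t_0,s)$ define
\[
q=\frac{4(1+\gamma)}{2+2/g+\ln(\gamma/g)},\qquad R=2\gamma-q,
\]
with $q=0$ if $g=0$. There $\gamma'=-(1+\gamma)$, and differentiation gives $q'=-q+q^2/(4\gamma)$. Since $\alpha=1-\gamma'$,
\[
R'+\frac{R^2}{4\gamma}+\alpha=(\gamma'+\gamma+1)-\Big(q'+q-\frac{q^2}{4\gamma}\Big)=0.
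\]
Combining this with $Rf'\le\gamma(f')^2+R^2/(4\gamma)$, we obtain
\[
(Rx)'=R'x+Rxf'\le\gamma\,x(f')^2-\alpha x.
\]
We have $R(t_0)=\frac12-\delta(g)$, and $R(t)\to0$ as $t\uparrow s$. Hence
\begin{equation}
\label{eq:riccati}
\int_{t_0}^s\big(\gamma\,x(f')^2-\alpha x\big)\,dt\ge-\Big(\frac12-\delta(g)\Big)w^2.
\end{equation}

After time $s$ we drop the nonnegative term $\gamma\,x(f')^2$ and use $x(t)\le x(1)$. Also
\[
\int_s^1\alpha\,dt=1-s+g=1-\beta(g),\qquad\int_{t_0}^1\alpha\,dt=1-t_0+\frac14=\frac9{10}.
\]
Together with~\eqref{eq:riccati}, this gives
\[
J_{\mathrm{late}}\ge\frac{9e}{10}-\Big(\frac12-\delta(g)\Big)w^2+\big(\beta(g)\,x(1)-1-\ln x(1)\big).
\]
The last bracket is at least $\ln\beta(g)$, because $\ln z\le z-1$ for $z=\beta(g)x(1)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:general}}

By Lemmas~\ref{lem:early} and~\ref{lem:late}, every path satisfies $J[f]\ge H_g(w)$ for every $0\le g\le1/10$, where
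\[
H_g(w)=2e\ln w-\Big(\frac32-\delta(g)\Big)w^2-G(w)+1+\frac{9e}{10}+\ln\beta(g).
\]
On the interval $[w_{l-1},w_l]$ we use the value of $g$ in row $l$ of Table~\ref{tab:H}.

\begin{table}[ht]
\centering
\caption{The function $H_g$ on each interval. The column $-G''$ is rounded up, the last two columns are rounded down, and $\delta(g)$ and $\ln\beta(g)$ are rounded to six places.}
\label{tab:H}
\smallskip
\begin{tabular}{rcrrrrcc}
\toprule
$l$ & $[w_{l-1},w_l]$ & $g$ & $\delta(g)$ & $\ln\beta(g)$ & $-G''$ & $H_g(w_{l-1})$ & $H_g(w_l)$\\
\midrule
1 & $[1.00,1.01]$ & 0 & 0 & $-0.556619$ & 28.90 & 1.3898 & 1.3865\\
2 & $[1.01,1.03]$ & 0 & 0 & $-0.556619$ & 13.65 & 1.3865 & 1.3831\\
3 & $[1.03,1.07]$ & 0 & 0 & $-0.556619$ & 10.08 & 1.3831 & 1.3802\\
4 & $[1.07,1.13]$ & 0 & 0 & $-0.556619$ & 7.94 & 1.3802 & 1.3791\\
5 & $[1.13,1.20]$ & 0 & 0 & $-0.556619$ & 6.52 & 1.3791 & 1.3775\\
6 & $[1.20,1.28]$ & 0.015 & 0.036193 & $-0.610177$ & 5.47 & 1.3761 & 1.3765\\
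7 & $[1.28,1.36]$ & 0.030 & 0.070635 & $-0.666340$ & 4.64 & 1.3768 & 1.3769\\
8 & $[1.36,1.45]$ & 0.050 & 0.114654 & $-0.745803$ & 3.95 & 1.3788 & 1.3784\\
9 & $[1.45,1.55]$ & 0.070 & 0.157014 & $-0.831295$ & 3.30 & 1.3820 & 1.3777\\
10 & $[1.55,1.65]$ & 0.100 & 0.218185 & $-0.973302$ & 2.68 & 1.3826 & 1.3782\\
\bottomrule
\end{tabular}
\end{table}

Inside each interval $G''$ is constant, and
\[
H_g''(w)=-G''-\big(3+2e/w^2-2\delta(g)\big).
\]
In rows $5$ to $10$, the bracket is at least $6.77$, $6.24$, $5.79$, $5.35$, $4.94$ and $4.56$, respectively. Each of these exceeds $-G''$. So $H_g$ is concave on these intervals, and the endpoint values give $H_g\ge1.376$.

In rows $1$ to $4$ the bracket is at least $7.25$, so $H_g''$ is at most $22$, $7$, $3$ and $1$, respectively. A function with second derivative at most $M\ge0$ on an interval of length $d$ lies at most $Md^2/8$ below its chord. In all four rows $Md^2/8<0.001$, and the endpoint values exceed $1.379$. So again $H_g\ge1.376$.

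Hence $J[f]\ge1.376$ for every path. Since $1.376>0.8007\,c$, Lemma~\ref{lem:reduction} proves Theorem~\ref{thm:general}. Theorem~\ref{thm:lower} follows because $\LP\ge\OPT$.\qed

\section{The Upper Bound}
\label{sec:upper}

\subsection{Intuition}

We add a small third advertiser to the example of Section~\ref{sec:example}. It has its own queries, but it also bids high on the queries of the main advertiser, and so it fills early. The algorithm collects its whole budget, which raises the ratio. On the other hand, every query that it takes from the main advertiser reduces the number sent to the decoy by one, which lowers the ratio.

With a decoy bid of $5/9$, the second effect wins if the new advertiser takes more than about $0.346$ such queries per unit of budget. We achieve $0.383$ by using four bid levels. Most queries carry a bid only slightly above $1$, and a few carry much higher bids.

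\subsection{Proof of Theorem~\ref{thm:upper}}

\paragraph{The instance:}
Let $n$ be a large multiple of $10$. The \emph{main} advertiser has budget $24n$, the \emph{small} advertiser has budget $n$, and the \emph{decoy} has budget $n^2$. There are $\lambda_jn$ queries of type $j$, with the following bids.
\[
\begin{array}{l|ccccc}
\text{type }j&0&1&2&3&4\\\hline
\lambda_j&1&18&4.5&1.2&0.3\\
\text{bid of the main advertiser}&0&1&1&1&1\\
\text{bid }b_j\text{ of the small advertiser}&1&4/3&5/3&7/3&10/3\\
\text{bid of the decoy}&0&5/9&5/9&5/9&5/9
\end{array}
\]
The instance is $O(1/n)$-small and has $25n$ queries. Assigning type $0$ to the small advertiser and all other types to the main advertiser shows that $\OPT\ge25n$.

By Hoeffding's inequality for sampling without replacement~\cite{Hoe63} and a union bound, the following holds with probability $1-o(1)$. Every block of $25nT$ consecutive queries contains $\lambda_jnT+O(n^{2/3})$ queries of type $j$, for every $j$. Fix such an order. The remaining orders contribute $o(n)$ to $\E\,\ALG$.

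\paragraph{The small advertiser:}
Let $\eta_0=0$, and for $1\le j\le4$ let $\eta_j=\ln(e-c/b_j)$, so that $b_jP(\eta_j)=c$. Numerically,
\begin{equation}
\label{eq:eta}
\eta_1>0.3573,\qquad\eta_2>0.5231,\qquad\eta_3>0.6840,\qquad\eta_4>0.7897.
\end{equation}
\emph{Stage $j$} consists of the queries that arrive while the spent fraction of the small advertiser lies in $[\eta_{j-1},\eta_j)$. The discounted bids of the other two advertisers never exceed $c$. So during stage $j$, every query of type $0$ or of type at least $j$ goes to the small advertiser. Put
\[
L_j=\sum_{l\ge j}\lambda_l,\qquad V_j=1+\sum_{l\ge j}\lambda_lb_l.
\]
Then $(L_j)=(24,\,6,\,1.5,\,0.3)$ and $(V_j)=(36.3,\,12.3,\,4.8,\,2)$.

Suppose that stage $j$ contains $25n\theta_j$ queries. The types just named spend $nV_j\theta_j+o(n)$ of the small budget during this stage. Hence $\theta_j\le(\eta_j-\eta_{j-1})/2+o(1)$. Since $\eta_4<1$, all four stages are completed before the input ends. The total spending of the small advertiser in stage $j$ is therefore $n(\eta_j-\eta_{j-1})+O(1)$.

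Of this total, the part $nV_j\theta_j+o(n)$ is accompanied by $nL_j\theta_j+o(n)$ queries of nonzero type. The rest comes from types $1,\dots,j-1$, whose bids are below $b_j$. Now $L_j/V_j\le1/b_j$, because $b_l\ge b_j$ for $l\ge j$. So in stage $j$ the small advertiser receives at least $n(\eta_j-\eta_{j-1})L_j/V_j-o(n)$ queries of nonzero type.

Let $Q$ be the total number of queries of nonzero type that it receives. Summation by parts and~\eqref{eq:eta} give
\begin{align*}
\frac Qn+o(1)&\ge\eta_1\Big(\frac{24}{36.3}-\frac6{12.3}\Big)+\eta_2\Big(\frac6{12.3}-\frac{1.5}{4.8}\Big)+\eta_3\Big(\frac{1.5}{4.8}-\frac{0.3}2\Big)+\eta_4\cdot\frac{0.3}2\\
&>0.0619+0.0917+0.1111+0.1184>0.383.
\end{align*}

\paragraph{The main advertiser:}
The decoy spends $O(n)$ of its budget $n^2$, so its price is always $c-o(1)$. The main advertiser therefore receives a query only when its own price is at least $\frac59c-o(1)$. The solution of $P(z)=\frac59c$ is $z=\ln((4e+5)/9)<0.5675$. So the main advertiser receives $N\le24zn+o(n)$ queries.

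\paragraph{The value:}
The small advertiser pays at most $n$, the main advertiser pays at most $N$, and the decoy receives at most $24n-N-Q$ queries. Hence
\[
\frac{\ALG}n\le1+\frac49\cdot\frac Nn+\frac59\Big(24-\frac Qn\Big)\le1+\frac{32}3\cdot0.5675+\frac59\,(24-0.383)+o(1).
\]
The constant on the right is less than $20.174$, and $20.174/25<0.807$. Taking $n$ large proves the theorem.\qed

\section{Conclusion}
\label{sec:conclusion}

The random-order ratio of \MSVV{} lies between $0.8007$ and $0.807$. The lower bound rests on one additional constraint, Lemma~\ref{lem:relations}(c), which charges each advertiser for the square of its spending speed. The upper bound shows that the two-advertiser instance is not extremal, since it pays to fill a small advertiser early at several different speeds.

\paragraph{Open problems:}
\begin{enumerate}
\item We have not determined $\rho$ exactly. Our weights and our instance were chosen to be easy to verify, and we do not claim that either is optimal. We also do not know whether the best admissible weights in Lemma~\ref{lem:reduction} give the true ratio.
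\item The constant $\eps_0$ comes from a compactness argument. It would be useful to have an explicit guarantee for each ratio of bid to budget.
\item Apart from the estimate~\eqref{eq:price-drop}, Lemma~\ref{lem:relations} does not use the exponential form of the discount. It would be interesting to carry out the variational analysis for other discounts, such as the linear one.
\end{enumerate}

\begin{thebibliography}{MSVV07}
\small

\bibitem[AGS08]{AGS08} L.~Ambrosio, N.~Gigli and G.~Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, second edition, 2008.

\bibitem[BJN07]{BJN07} N.~Buchbinder, K.~Jain and J.~Naor. Online primal-dual algorithms for maximizing ad-auctions revenue. In \emph{ESA}, 2007.

\bibitem[BLM23]{BLM23} S.~Balseiro, H.~Lu and V.~Mirrokni. The best of many worlds: dual mirror descent for online allocation problems. \emph{Operations Research} 71, 2023.

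\bibitem[DH09]{DH09} N.~Devanur and T.~Hayes. The adwords problem: online keyword matching with budgeted bidders under random permutations. In \emph{EC}, 2009.

\bibitem[DT14]{DT14} Y.~Drori and M.~Teboulle. Performance of first-order methods for smooth convex minimization: a novel approach. \emph{Mathematical Programming} 145, 2014.

\bibitem[EKM15]{EKM15} H.~Esfandiari, N.~Korula and V.~Mirrokni. Online allocation with traffic spikes: mixing adversarial and stochastic models. In \emph{EC}, 2015.

\bibitem[GF63]{GF63} I.~M.~Gelfand and S.~V.~Fomin. \emph{Calculus of Variations}. Prentice-Hall, 1963.

\bibitem[GM08]{GM08} G.~Goel and A.~Mehta. Online budgeted matching in random input models with applications to Adwords. In \emph{SODA}, 2008.

\bibitem[GNR14]{GNR14} N.~Golrezaei, H.~Nazerzadeh and P.~Rusmevichientong. Real-time optimization of personalized assortments. \emph{Management Science} 60:1532--1551, 2014.

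\bibitem[Hoe63]{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association} 58, 1963.

\bibitem[HTW24]{HTW24} Z.~Huang, Z.~G.~Tang and D.~Wajc. Online matching: a brief survey. arXiv:2407.05381, 2024.

\bibitem[HZZ20]{HZZ20} Z.~Huang, Q.~Zhang and Y.~Zhang. AdWords in a panorama. In \emph{FOCS}, 2020.

\bibitem[KP00]{KP00} B.~Kalyanasundaram and K.~Pruhs. An optimal deterministic algorithm for online $b$-matching. \emph{Theoretical Computer Science} 233, 2000.

\bibitem[Kur70]{Kur70} T.~G.~Kurtz. Solutions of ordinary differential equations as limits of pure jump Markov processes. \emph{Journal of Applied Probability} 7, 1970.

\bibitem[KVV90]{KVV90} R.~Karp, U.~Vazirani and V.~Vazirani. An optimal algorithm for on-line bipartite matching. In \emph{STOC}, 1990.

\bibitem[Meh13]{Meh13} A.~Mehta. Online matching and ad allocation. \emph{Foundations and Trends in Theoretical Computer Science} 8, 2013.

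\bibitem[MOZ12]{MOZ12} V.~Mirrokni, S.~Oveis Gharan and M.~Zadimoghaddam. Simultaneous approximations for adversarial and stochastic online budgeted allocation. In \emph{SODA}, 2012.

\bibitem[MSVV07]{MSVV07} A.~Mehta, A.~Saberi, U.~Vazirani and V.~Vazirani. AdWords and generalized online matching. \emph{Journal of the ACM} 54, 2007.

\bibitem[PZ26]{PZ26} D.~Panigrahi and I.~Zhang. The competitive ratio of online budgeted allocation is strictly smaller than $1-1/e$. arXiv:2610.41136, 2026.

\bibitem[Wor99]{Wor99} N.~Wormald. The differential equation method for random graph processes and greedy algorithms. In \emph{Lectures on Approximation and Randomized Algorithms}. PWN, 1999.

\end{thebibliography}

\end{document}
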